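\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\nullity}{\mathrm{nullity}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}

\title{A short proof of matrix polarization via shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbe's matrix polarization theorem states that the polar transform turns arbitrary dependencies among binary sources into linear ones. A short, self-contained proof is given. It rests on one observation: the total variation distance between a source and any fixed shift of it satisfies the recursion of the erasure channel, as an inequality. These distances therefore tend to 0 or 1, and the shifts whose distance tends to 0 form the subspace that describes the dependencies. No entropy-increment estimate, matroid theory, compactness argument or single-source polarization theorem is used. Both parts of the theorem are obtained with precision $2^{-n^\beta}$, for every $\beta<1/2$.
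\end{abstract}

\section{Introduction}

Polarization was discovered by Ar{\i}kan, first for channels \cite{ari} and later for sources \cite{ari3}. For $n$ a power of 2, let
$G_n=\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes \log_2 n}$,
an invertible matrix over $\F_2$. For one binary source the result reads as follows.

\begin{thm}[\cite{ari,ari3}]\label{thmari}
If $X^n$ is a row of $n$ i.i.d.\ Bernoulli$(p)$ bits and $Y^n=X^nG_n$, then for each $\e>0$ only $o(n)$ indices $i$ satisfy $\e<H(Y_i|Y^{i-1})<1-\e$.
\end{thm}

Abbe \cite{abbe} extended this to $m$ correlated sources, each transformed by $G_n$, and applied the extension to Slepian-Wolf coding and secret key generation. Each $Y_i$ is then a vector in $\F_2^m$, and there are extremal cases between the deterministic and the uniform one: given the past, $Y_i$ is typically almost uniform on a coset of a subspace. The corresponding results for multiple access channels are in \cite{2mac,mmac,nasser1}. Versions for groups and quasigroups are in \cite{pb,sp,nt,guo,nasser2}.

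This paper gives a new proof of Abbe's theorem, stated below as Theorem \ref{main}. The idea is to fix $d\in\F_2^m$ and split off the largest part of the source distribution that is invariant under $x\mapsto x+d$. The sum of two independent variables is invariant as soon as \emph{one} of them is, and the pair is invariant as soon as \emph{both} are. These are the rules by which erasures propagate, and they force the mass of the invariant part to tend to 0 or 1.

Apart from elementary inequalities and the chain rule, the proof quotes two facts: a bounded supermartingale converges almost surely, and the frequency of heads in fair coin tosses tends almost surely to $1/2$. Theorem \ref{thmari} is not used; it is recovered as the case $m=1$.

The notation is as follows.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and entropies are in bits.
\item $Y_i$ is the $i$-th column of $Y^n$, $Y^{i}=[Y_1,\dots,Y_i]$, and $Y_i[S]$ is the subvector of $Y_i$ indexed by $S\subseteq[m]$.
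\item $\mZ\pm\e=\bigcup_{j\in\mZ}[j-\e,j+\e]$.
\item $\|f\|$ is the $\ell^1$ norm of a function on a finite set, called its mass when $f\ge0$.
\end{itemize}

\subsection{Comment on earlier proofs}

The proof in \cite{abbe}, which follows \cite{mmac}, has three stages. The entropies $H(Y_i[S]|Y^{i-1})$ are shown to approach integers, by a reduction to the entropy-increment estimate for a single source with side information. A lemma originating in matroid theory and a continuity argument then pass from subsets to parities. Finally, the speed is obtained from the Bhattacharyya parameters of the parities and the rate theorem of \cite{ari2}.

Nasser \cite{nasser1} showed that matroids can be avoided. The simplest derivation of the limiting structure that we know of is his later one \cite{nasser2}, written for channels. It uses the compactness of the space of Blackwell measures, the continuity of the polar transform on that space, and a classification of the measures with zero entropy increment. It gives no speed, so a further argument like the third stage above is needed to reach Theorem \ref{main}.

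Here the stage that classifies the limits disappears: the inequalities that give the speed (Lemma \ref{step}) also produce the subspace, and entropy enters only at the end. We use the identity $d+d=0$, which holds in the setting of Theorem \ref{main}, whereas \cite{sp,nt,nasser2} cover all finite abelian groups.

\subsection{Comment on the origin of the tools}

We work with two parameters, $T_d$ and $B_d$. The parameter $B_d$ and recursions of the form \eqref{B} come from \c{S}a\c{s}o\u{g}lu, Telatar and Ar{\i}kan \cite{sta}. Park and Barg \cite{pb} and Sahebi and Pradhan \cite{sp} read off a subgroup from the limits of the $B_d$, and $T_d$ appears as an auxiliary quantity in an appendix of \cite{sp}. For binary inputs, the total variation process was studied by Alsan \cite{alsan} and by Shuval and Tal \cite{st}. The latter use it for the speed on the high-entropy side and also give a non-binary version. Dumer \cite{dumer} treats the binary case with two moments, each squared by one of the two transforms. Lemma \ref{speed} is the rate theorem of Ar{\i}kan and Telatar \cite{ari2}, and its proof below is that of Tal \cite{tal}, written for a single path. The comparison with a most likely value in Lemma \ref{round} is also used by Nasser and Telatar \cite{nt}.

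The step that we have not found elsewhere is to prove the erasure recursion \eqref{T} for each shift of $\F_2^m$ separately, and to derive the linear structure from it.

\section{Results}

\subsection{Matrix polarization}

\begin{thm}[{\cite[Theorem 2]{abbe}}]\label{main}
Fix $m\ge1$ and a distribution $\mu$ on $\F_2^m$. For $n$ a power of 2, let the columns of the $m\times n$ matrix $X^n$ be drawn independently from $\mu$, and put $Y^n=X^nG_n$ over $\F_2$.
\begin{itemize}
\item For each $\e>0$,
$$|\{i\in[n]: H(Y_i[S]|Y^{i-1})\notin\mZ\pm\e \text{ for some } S\subseteq[m]\}|=o(n).$$
\item For each $\e>0$ there are $A_1,\dots,A_n\in\F_2^{m\times m}$, depending on $n$, such that
$$H(A_iY_i|Y^{i-1})\le\e \ \text{ for all } i\in[n],\qquad \frac1n\sum_{i=1}^n\nullity(A_i)\to H(\mu).$$
\item Both items remain true for $\e=c\,2^{-n^\beta}$, with any fixed $c>0$ and $\beta<1/2$.
\end{itemize}
\end{thm}

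The argument in \cite{abbe} establishes the exponential precision for the second item. Here it is proved for the first item as well. Both come from one subspace $K_i\subseteq\F_2^m$ attached to almost every index $i$: the integers in the first item are the dimensions of the coordinate projections of $K_i$, and $A_i$ is any matrix with kernel $K_i$.

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{mainlemma}
Let $0<\beta<1/2$. For all but $o(n)$ indices $i\in[n]$ there is a subspace $K_i\subseteq\F_2^m$ such that
\begin{align}
\bigl|H(LY_i|Y^{i-1})-\dim(LK_i)\bigr|\le2^{-n^\beta}\qquad\text{for all } L\in\F_2^{m\times m}. \label{goal}
\end{align}
\end{lemma}

We prove this lemma first and deduce the theorem at the end. We begin with the usual recursive description of the transform \cite{ari,ari3}.

\begin{definition}
A \emph{source} is the distribution $P(x,z)$ of a pair $(X,Z)$, where $X\in\F_2^m$ and the side information $Z$ takes finitely many values. For nonnegative functions $f,g$ of $(x,z)$, put
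$$(f*g)(u;z,z')=\sum_x f(u+x,z)\,g(x,z'),\qquad (f\circ g)(x;u,z,z')=f(u+x,z)\,g(x,z'),$$
where the arguments after the semicolon form the new side information. Let $P^-=P*P$ and $P^+=P\circ P$. These are the distributions of $(X+X';Z,Z')$ and $(X';X+X',Z,Z')$, for an independent copy $(X',Z')$ of $(X,Z)$.

Let $b_1,b_2,\dots$ be independent uniform signs. Let $P_0$ be $\mu$ with constant side information, and let $P_k=(P_{k-1})^{b_k}$.
\end{definition}

\begin{lemma}\label{corresp}
Let $n=2^k$, and let $i-1$ have binary digits $b_1\dots b_k$, reading $-$ as 0 and $+$ as 1. Up to a relabelling of the side information, $P_k$ is the distribution of $(Y_i,Y^{i-1})$.
\end{lemma}
\begin{proof}
This is clear for $k=0$. To pass from $n$ to $2n$, let $U^n$ and $V^n$ be the transforms by $G_n$ of the odd and the even columns of $X^{2n}$. They are independent copies of the transform of length $n$. Since $G_{2n}=G_n\otimes G_2$, the transform of length $2n$ has $Y_{2i-1}=U_i+V_i$ and $Y_{2i}=V_i$. In particular $Y^{2i-2}$ is a relabelling of $(U^{i-1},V^{i-1})$. So if $(U_i,U^{i-1})$ has distribution $P$, the indices $2i-1$ and $2i$ carry the sources $P^-$ and $P^+$.
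\end{proof}

\begin{definition}
For $d\in\F_2^m$, define the shift $\tau_df(x,z)=f(x+d,z)$. For a source $P$ and a subspace $K\subseteq\F_2^m$, let
\begin{gather*}
T_d(P)=\tfrac12\|P-\tau_dP\|=1-\|\min(P,\tau_dP)\|,\qquad B_d(P)=\bigl\|\sqrt{P\cdot\tau_dP}\bigr\|,\\
\Delta_K(P)=\sum_{d\in K}T_d(P)+\sum_{d\notin K}B_d(P).
\end{gather*}
\end{definition}

Both $T_d$ and $B_d$ lie in $[0,1]$, and
\begin{align}
T_0=0,\qquad T_{d+e}\le T_d+T_e,\qquad B_d^2\le(1-T_d)(1+T_d). \label{basic}
\end{align}
The second relation is the triangle inequality. The third is the Cauchy-Schwarz inequality, after writing $P\cdot\tau_dP=\min(P,\tau_dP)\cdot\max(P,\tau_dP)$.

\begin{lemma}\label{step}
For every source $P$ and every $d\in\F_2^m$,
\begin{align}
T_d(P^-)&\le T_d(P)^2, & T_d(P^+)&\le 2T_d(P)-T_d(P)^2, \label{T}\\
B_d(P^+)&= B_d(P)^2, & B_d(P^-)&\le\sum_{e\in\F_2^m}B_{d+e}(P)\,B_e(P). \label{B}
\end{align}
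\end{lemma}
\begin{proof}
By their definitions, $f*g$ and $f\circ g$ are bilinear, have mass $\|f\|\,\|g\|$, and satisfy
$$\tau_d(f*g)=(\tau_df)*g=f*(\tau_dg),\qquad \tau_d(f\circ g)=(\tau_df)\circ(\tau_dg).$$
Call $f$ invariant if $\tau_df=f$. Thus $f*g$ is invariant if one of $f,g$ is, and $f\circ g$ is invariant if both are.

The function $M=\min(P,\tau_dP)$ is invariant because $d+d=0$. Any invariant $f\le P$ also satisfies $f\le\tau_dP$, and hence $f\le M$. So, for any source, $1-T_d$ is the largest mass of a nonnegative invariant function lying below that source. Write $P=M+R$, where $R\ge0$ has mass $t=T_d(P)$. Then
$$M*P+R*M=P^--R*R\le P^-\qquad\text{and}\qquad M\circ M\le P^+.$$
The left-hand sides are nonnegative and invariant, with masses $1-t^2$ and $(1-t)^2$. This proves \eqref{T}.

Now put $g_e=\sqrt{P\cdot\tau_eP}$, which has mass $B_e(P)$. Then $\sqrt{P^+\cdot\tau_dP^+}=g_d\circ g_d$. Moreover,
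$$P^-(u;z,z')\,P^-(u+d;z,z')=\sum_{x,e}P(u+x,z)\,P(u+x+d+e,z)\,P(x,z')\,P(x+e,z'),$$
so $\sqrt{P^-\cdot\tau_dP^-}\le\sum_eg_{d+e}*g_e$ by subadditivity of the square root. Taking masses gives \eqref{B}.
\end{proof}

The next lemma, about real sequences, turns convergence into fast convergence.

\begin{lemma}[\cite{ari2,tal}]\label{speed}
Suppose that $t_k\ge0$, $t_k\to0$ and $t_{k+1}\le Ct_k^{r_k}$, where $C$ is a constant, $r_k\in\{1,2\}$, and $r_k=2$ with limiting frequency $1/2$. Then for each $\gamma<1/2$ we have $t_k\le2^{-2^{\gamma k}}$ for all large $k$.
\end{lemma}
\begin{proof}
Choose $\theta\in(0,1)$ with $\theta\sqrt2>2^\gamma$. From some $k_0$ on, $t_k\le1/2$ and $Ct_k^{1-\theta}\le1$, so that $t_{k+1}\le t_k^{\theta r_k}$. By induction $t_k\le2^{-N_k}$, where $N_k=\prod_{j=k_0}^{k-1}(\theta r_j)=(\theta\sqrt2)^k\,2^{o(k)}$. This exceeds $2^{\gamma k}$ for large $k$.
\end{proof}

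\begin{corol}\label{conv}
Let $\gamma<1/2$. Almost surely, there is a subspace $K$ such that $\Delta_K(P_k)\le2^m\,2^{-2^{\gamma k}}$ for all large $k$.
\end{corol}
\begin{proof}
The two bounds in \eqref{T} average to $T_d(P)$, so $T_d(P_k)$ is a bounded supermartingale for each $d$. Almost surely, these $2^m$ sequences all converge and each sign has limiting frequency $1/2$. Fix such an outcome.

Since $-$ occurs infinitely often, \eqref{T} shows that each limit $t$ satisfies $t\le t^2$, so it is 0 or 1. By \eqref{basic},
$$K=\{d: T_d(P_k)\to0\}$$
is a subspace, and $s_k=\max_{d\notin K}B_d(P_k)$ tends to 0. (Put $s_k=0$ if $K=\F_2^m$.)

By \eqref{T}, Lemma \ref{speed} applies to $T_d(P_k)$ for each $d\in K$, with $C=2$. It also applies to $s_k$, with $C=2^m$. Indeed, by \eqref{B}, a $+$ step squares $s_k$, and a $-$ step multiplies it by at most $2^m$, because for $d\notin K$ at least one of $e$ and $d+e$ lies outside $K$. Hence each of the $2^m$ terms of $\Delta_K(P_k)$ is eventually at most $2^{-2^{\gamma k}}$.
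\end{proof}

It remains to pass from $\Delta_K$ to entropies.

\begin{lemma}\label{round}
If $(X,Z)$ has distribution $P$, then for every subspace $K$ and every $L\in\F_2^{m\times m}$,
$$\bigl|H(LX|Z)-\dim(LK)\bigr|\le2^{m+1}\sqrt{\Delta_K(P)}.$$
\end{lemma}
\begin{proof}
Suppose first that $Z$ is constant, so that $P$ is a distribution on $\F_2^m$. Write $\Delta=\Delta_K(P)$ and let $a$ be a most likely value of $X$. For every $d$,
$$|P(a+d)-P(a)|\le T_d(P),\qquad P(a+d)\le\sqrt{P(a)P(a+d)}\le B_d(P).$$
Let $Q$ equal $P(a)$ on the coset $a+K$ and 0 elsewhere. Using the first bound for $d\in K$ and the second for $d\notin K$ gives $\|P-Q\|\le\Delta$. The function $Q$ is a multiple of the uniform distribution $W$ on $a+K$, so $\|Q-W\|=\bigl|\|Q\|-1\bigr|\le\Delta$. Thus $\|P-W\|\le2\Delta$, and the probabilities of any event under $P$ and $W$ differ by at most $\Delta$.

We apply this to the $2^m$ events $\{LX=y\}$. Under $W$, the vector $LX$ is uniform on $La+LK$ and has entropy $\dim(LK)$. The function $\phi(t)=-t\log_2t$ satisfies $|\phi(s)-\phi(t)|\le2\sqrt{|s-t|}$ on $[0,1]$ by Cauchy-Schwarz, since $\int_0^1\phi'(t)^2\,dt=(\ln2)^{-2}<4$. Summing over $y$ gives the claim.

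For general $Z$, each of $H(LX|Z)$, $T_d(P)$ and $B_d(P)$ is the average, over $z$ drawn as $Z$, of the same quantity for the conditional distribution of $X$ given $Z=z$. The claim follows from the first case and the concavity of the square root.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlemma}]
Let $E_k$ be the event that $2^{m+1}\sqrt{\Delta_K(P_k)}\le2^{-2^{\beta k}}$ for some subspace $K$. By Corollary \ref{conv} with $\gamma\in(\beta,1/2)$, almost surely $E_k$ holds for all large $k$. Its probability therefore tends to 1. The event $E_k$ depends only on $b_1,\dots,b_k$, that is, on the index $i$ of Lemma \ref{corresp}, which is uniform on $[n]$ for $n=2^k$. So it holds for all but $o(n)$ indices, and for these Lemma \ref{round} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\e$ be either a positive constant or as in the third item. Apply Lemma \ref{mainlemma} with an exponent $\beta'\in(0,1/2)$ such that $2^{-n^{\beta'}}\le\e$ for all large $n$. For such $n$, call $i$ good if the lemma provides a subspace $K_i$; for the finitely many other $n$, call no index good. All but $o(n)$ indices are good.

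If $i$ is good, taking $L$ in \eqref{goal} to be the projection on the coordinates in $S$ shows that $H(Y_i[S]|Y^{i-1})\in\mZ\pm\e$ for every $S$. This is the first item.

Let $A_i$ be a matrix with kernel $K_i$ if $i$ is good, and let $A_i=0$ otherwise. Then $H(A_iY_i|Y^{i-1})\le\e$ for every $i$: for good $i$ this is \eqref{goal} with $L=A_i$, and otherwise the entropy is 0. Finally, the chain rule and the invertibility of $G_n$ give $\sum_iH(Y_i|Y^{i-1})=H(X^n)=nH(\mu)$. Taking $L$ to be the identity in \eqref{goal}, and bounding the terms that are not good by $m$, we get
$$\Bigl|\frac1n\sum_{i=1}^n\nullity(A_i)-H(\mu)\Bigr|\le\frac1n\sum_{i=1}^n\bigl|\nullity(A_i)-H(Y_i|Y^{i-1})\bigr|\le2^{-n^{\beta'}}+o(1).$$
This is the second item. Both choices of $\e$ were allowed, so the third item is proved too.
\end{proof}

\end{document}
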